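\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newcommand{\Gal}{{\rm Gal}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The isomorphism problem depends on the ring of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is determined over an order $R$ in a number field if no other finite group $H$ satisfies
$RG\simeq RH$, or equivalently $RG^*\simeq RH^*$. Given primes $p$ and $q$ with $q\mid p-1$, we construct a group which
is determined over $R$ if and only if $R$ has a residue field of characteristic $p$ and degree prime to $q$. It follows
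that for every $R\ne \Z$ some finite group is determined over $\Z$ but not over $R$, and that a Galois number field can be
recovered from the class of groups determined over its ring of integers.
\end{abstract}

\maketitle

Higman \cite{Hig} asked how much of a finite group $G$ is remembered by its integral group ring $\Z G$, or by the group of
units $\Z G^*$. The isomorphism type of $G$ is remembered if $G$ is metabelian \cite{Whi} or nilpotent \cite{RS}, but
Hertweck \cite{Her} proved that it is not remembered in general; see \cite{MR} for a survey. A parallel line of research
describes $\Z G^*$ up to commensurability. Prompted by a question of Reid on the effect of passing from $\Z$ to other
rings of integers, Olteanu and del R\'{\i}o \cite{OR} classified the group algebras $KG$ of Kleinian type over number
fields and found, except in four cases, the virtual structure of $RG^*$ for $R$ an order in $K$. Those cases are now
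covered by Agol's virtual fibering theorems \cite{Ago1,Ago2}. For recent work on the virtual structure see \cite{CJT}.

The commensurability class of $RG^*$ only depends on $KG$. In this paper we take up Reid's question for the isomorphism
type of $RG^*$. We say that $G$ is {\it determined over $R$} if every finite group $H$ with $RG^*\simeq RH^*$ is
isomorphic to $G$. This is equivalent to a positive solution of the isomorphism problem for the $R$-algebra $RG$
(Lemma~\ref{Bases}). Let $\D(R)$ denote the class of finite groups determined over $R$. If $R\subseteq S$ then
$\D(S)\subseteq \D(R)$, by extension of scalars. Two problems arise:

\begin{quote}
{\it Problem 1}. Decide whether a positive solution of the isomorphism problem over $\Z$ remains valid over other orders,
that is, whether $\D(R)=\D(\Z)$. \\
{\it Problem 2}. Find out how much of the arithmetic of $R$ can be read from $\D(R)$.
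\end{quote}

Hertweck's groups have isomorphic group rings over every commutative ring, so they give no information on these problems.
The closest earlier work is due to Roggenkamp and Zimmermann \cite{RZ1,RZ2}. They found an outer automorphism of a finite
group which becomes inner over a suitable ring of algebraic integers and, using an observation of Mazur \cite{Maz},
obtained non-isomorphic infinite polycyclic groups with isomorphic group rings over that ring. The modular analogue of
Problem 1 is raised in \cite{MR} and studied in \cite{GR}. To our knowledge, no finite group was known to be determined over
one ring of integers and not over another.

We solve Problem 1 for every order: $\D(R)=\D(\Z)$ only if $R=\Z$. We solve Problem 2 for rings of integers of Galois
number fields: the class $\D(R)$ determines the field. Both results come from Theorem~\ref{Main}, which provides, for primes
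$p$ and $q$ with $q\mid p-1$, a group that is determined over $R$ precisely when $R$ has a residue field of characteristic $p$
and degree prime to $q$. In Section 1 we prove a criterion for a group to be determined over $R$. In Section 2 we construct
the groups, and show that they are not determined when the criterion fails. The consequences for groups of units are drawn in
Section 3.

Several of the ideas have earlier sources. Applying Weiss' theorem to a double action module is the method behind the
$F^*$-theorem of Roggenkamp and Scott (see \cite{MR}), and it is used for blocks in \cite{BKL}. Multiplying the top generator of a
cyclic extension by a unit is a device of \cite{Her,Maz}. Passing from local to global isomorphisms by strong approximation is
classical and is used, for instance, in \cite{EM}. The fixed point free actions of Section 2 are of the kind found in
Frobenius--Wielandt groups \cite{Sco}.

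\section{Group bases}

In the whole paper $R$ is an order in a number field $K$, and $G$ and $H$ are finite groups. A {\it residue field} of $R$ is
a quotient by a maximal ideal, and its {\it degree} is taken over the prime field. Isomorphisms of group rings are linear over
the ring of coefficients. For a finite group $X$ we put $\widehat{X}=\frac{1}{|X|}\sum_{x\in X}x$. The units of $RG$ of
augmentation $1$ form a group $V(RG)$, and $RG^*=R^*\times V(RG)$. A {\it group basis} of $RG$ is a subgroup of $V(RG)$ which is
an $R$-basis of $RG$.

The first lemma is classical. We recall its proof because $R$ need not be maximal.

\begin{lemma}\label{Bases}
\begin{enumerate}
\item The order of a finite subgroup $U$ of $V(RG)$ divides $|G|$, and if $|U|=|G|$ then $U$ is a group basis.
\item $RG^*\simeq RH^*$ if and only if $RG\simeq RH$, if and only if $H$ is isomorphic to a group basis of $RG$.
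\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau(u)$ be the coefficient of $1$ in $u\in KG$. If $u\in U$ then $\tau(u)$ is an algebraic integer, and it is the
average of the eigenvalues of $u$ in the regular representation, which are roots of unity. Hence either $\tau(u)=0$ or $u$ is a
scalar, and in the second case $u=1$. So the idempotent $\widehat{U}$ has trace $|G|/|U|$ in the regular representation, and
this is an integer. Moreover $\tau(uv\inv)=\delta_{u,v}$ for $u,v\in U$. If $|U|=|G|$ then $U$ is a $K$-basis of $KG$, and
$x=\sum_{u\in U}\tau(xu\inv)u$ for every $x\in RG$.

(2) Only the implication from the first condition to the third needs a proof. Let $\mu$ be the group of roots of unity of $R$. A
finite subgroup of $RG^*$ is contained in $\mu\times U$, where $U$ is its projection on $V(RG)$. By (1), the largest order of such
a subgroup is $|\mu||G|$. Thus, if $RH^*\simeq RG^*$, then $|H|=|G|$ and $\mu\times H$ is mapped onto $\mu\times U$ for a group
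basis $U$. Direct factors of finite groups can be cancelled, so $H\simeq U$.
\end{proof}

The next result is due to Weiss \cite{Wei} for $\Z_p$. For arbitrary $\OO$ see \cite{MSZ}.

\begin{proposition}\label{Weiss}
Let $\OO$ be a complete discrete valuation ring of characteristic $0$ with residue field of characteristic $p$. Let $S$ be a finite
$p$-group, $S_1$ a normal subgroup of $S$ and $M$ an $\OO S$-lattice. If $M$ is free over $\OO S_1$ and $M^{S_1}$ is a permutation
$\OO[S/S_1]$-module, then $M$ is a permutation $\OO S$-module.
\end{proposition}

We also use two standard facts on permutation modules over a field $F$ of characteristic $p$ (see \cite{Bro}).

\begin{itemize}
\item[(a)] If $S$ is a finite $p$-group then the modules $F[S/\Delta]$ are indecomposable, and two of them are isomorphic if and only if the
corresponding subgroups are conjugate. In particular, a direct summand of a permutation $FS$-module is a permutation module.
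\item[(b)] If $B$ is an $FX$-module and $\Delta$ is a $p$-subgroup of the finite group $X$, then the Brauer quotient
$B(\Delta)=B^{\Delta}/\sum_{\Delta_1<\Delta}{\rm Tr}_{\Delta_1}^{\Delta}(B^{\Delta_1})$ is an $FN_X(\Delta)$-module. If $\Delta$ permutes a
basis of $B$, then the basis elements fixed by $\Delta$ give a basis of $B(\Delta)$.
\end{itemize}

This is our criterion.

\begin{theorem}\label{Rigid}
Let $p$ and $q$ be different primes and $G=N\rtimes P$, with $N$ a $p$-group and $P$ a $q$-group. Assume that $C=C_P(N)$ is cyclic and
central in $G$. If $R$ has a residue field $F$ of characteristic $p$ such that $|C|$ is the largest power of $q$ dividing $|F^*|$, then
$G$ is determined over $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Bases}, we have to show that every group basis $H$ of $RG$ is isomorphic to $G$. Let $\OO$ be the completion of the ring of
integers of $K$ at a prime lying over the kernel of $R\rightarrow F$. Its residue field $F'$ is an extension of $F$. Note that
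$C_G(N)=Z(N)\times C$.

{\it Step 1. $H$ has a normal Sylow $p$-subgroup $L$, and $C_H(L)=Z(L)\times C$.}

Let $\pi:RG\rightarrow RP$ be the natural map. The subgroup $\pi(H)$ of $V(RP)$ spans $RP$, so it has order $|P|$, by Lemma~\ref{Bases}. Hence
$L=\{h\in H:\pi(h)=1\}$ is a normal subgroup of $H$ of order $|N|$. The same lemma, applied to the finite group $HC$, gives $C\subseteq H$.

We have $C_H(L)=Z(L)\times C_1$, where $C_1$ is a normal $q$-subgroup of $H$ containing $C$. Then $\widehat{C_1}$ is a central idempotent of
$\OO H=\OO G$. As $N$ is a normal $p$-subgroup, the central idempotents of $\OO G$ lie in $\OO C_G(N)$, and therefore in $\OO C$. So the rank
$|G|/|C_1|$ of $\OO G\widehat{C_1}$ is a multiple of $|G|/|C|$. Thus $C_1=C$.

{\it Step 2. $FG$ is a permutation module for $N\times L$.}

Here $G\times H$ acts on the group ring by $(g,h)x=gxh\inv$. The lattice $\OO G$ is free over $N\times 1$. Its fixed points under $N\times 1$ form a
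copy of $\OO P$ on which $H$ acts through $\pi$, so that $L$ acts trivially. By Proposition~\ref{Weiss}, $\OO G$ is a permutation module for
$N\times L$. Then so is $F'G$ and, by the Noether--Deuring Theorem, so is $FG$.

Fix an embedding $\chi:C\rightarrow F^*$ and let $B$ be the direct summand of $FG$ on which $C\times 1$ acts through $\chi$. It is an
$F[G\times H]$-module of dimension $m|N|$, where $m=[P:C]$.

{\it Step 3. There is an isomorphism $\alpha:L\rightarrow N$, with graph $\Delta=\{(\alpha(l),l):l\in L\}$, such that the restriction of $B$ to
$N\times L$ is the direct sum of $m$ pairwise non-isomorphic conjugates of $F[(N\times L)/\Delta]$ under $G\times 1$.}

By (a), this restriction is a direct sum of modules $F[(N\times L)/\Delta_i]$. It is projective over $N\times 1$ and over $1\times L$, so each
$\Delta_i$ meets these two subgroups trivially. Thus each summand has dimension $|N|$ times a power of $p$. Since $p\nmid m$, one of them has
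dimension $|N|$, and the corresponding subgroup $\Delta$ is the graph of an isomorphism $\alpha$.

All the conjugates of this summand under $G\times H$ are again summands. Conjugation by an element of $N\times L$ composes $\alpha$ with an inner
automorphism of $N$, and conjugation by $(g,1)$ composes $\alpha$ with the automorphism of $N$ induced by $g$. The latter is inner only if $g\in NC$.
So we obtain $[G:NC]=m$ non-isomorphic summands of dimension $|N|$, and they exhaust $B$.

{\it Step 4. $G\simeq H$.}

Let $D=N_{G\times H}(\Delta)$. By Step 3, every conjugate of $\Delta$ under $G\times H$ is a conjugate under $G\times L$. As $\Delta$ projects onto
$L$, it follows that $D$ projects onto $H$. The kernel of this projection is $C_G(N)\times 1$, and the kernel of the projection $D\rightarrow G$ is
$1\times C_H(L)$.

Among the $m$ transitive $(N\times L)$-sets of Step 3, only $(N\times L)/\Delta$ contains points fixed by $\Delta$. These points are permuted
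transitively by the normal subgroup $D\cap (N\times L)$ of $D$. By (b), the coinvariants of $B(\Delta)$ under this subgroup have dimension $1$. They
afford a homomorphism $\lambda:D\rightarrow F^*$ such that
    $$\lambda(x,1)=\chi(x) \quad \text{and} \quad \lambda(1,x)=\chi(x)\inv \qquad (x\in C).$$

Let $D_q$ be a Sylow $q$-subgroup of $D$. It contains the central subgroup $C\times C$. The hypothesis on $F$ gives $\lambda(D_q)=\chi(C)$. Hence
$T=D_q\cap \ker \lambda$ is a complement in $D_q$ of both $C\times 1$ and $1\times C$. By Step 1, these two subgroups are the kernels of the
projections of $D_q$ on $H$ and on $G$, respectively. So $T$ projects isomorphically onto a Sylow $q$-subgroup of $H$. Then $|T|=|P|$, and $T$ also
projects isomorphically onto a Sylow $q$-subgroup of $G$. The group $\Delta T$ has order $|G|=|H|$ and projects onto both $G$ and $H$. Therefore
$G\simeq \Delta T\simeq H$.
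\end{proof}

\section{Group rings}

In this section $p$ and $q$ are primes with $q\mid p-1$, and $q^k$ is the largest power of $q$ dividing $p-1$. We construct two groups $G$ and $H$
and compare their group rings.

For $n\ge 2$ consider the following metacyclic group of order $q^{2n-1}$:
    $$E_n=\begin{cases}
    \GEN{a,b\mid a^{q^n}=b^{q^{n-1}}=1,\; bab\inv=a^{1+q}}, & \text{if } q\ne 2;\\
    \GEN{a,b\mid a^{2^n}=1,\; b^{2^{n-1}}=a^{2^{n-1}},\; bab\inv=a\inv}, & \text{if } q=2.
    \end{cases}$$
If $2\le m\le n$ then there is an epimorphism $E_n\rightarrow E_m$ preserving the generators. The elements $a^ib^j$ with $q\mid i$ form a normal
subgroup of index $q$. We call the remaining elements {\it outer}.

\begin{lemma}\label{Outer}
The subgroup $\GEN{a^{q^{n-1}}}$ of $E_n$ is central of order $q$, and it is generated by $y^{q^{n-1}}$ for every outer element $y$.
\end{lemma}

\begin{proof}
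The first assertion is clear. Let $y=a^ib^j$ with $q\nmid i$. If $q$ is odd then $y^{q^{n-1}}=a^{is}$ with $s=\sum_{0\le l<q^{n-1}}(1+q)^{jl}$, and
the $q$-part of $s$ is $q^{n-1}$. Let $q=2$. If $j$ is even then $b^j$ commutes with $a$, and $y^{2^{n-1}}=a^{(i+j)2^{n-1}}$. If $j$ is odd then
$y^2=b^{2j}$, and $y^{2^{n-1}}=a^{j2^{n-1}}$.
\end{proof}

From now on $n=2k+4$, $E=E_n$ and $Q=E_{k+1}$. The subgroups of non-outer elements of $E$ and $Q$ are denoted by $E_0$ and $Q_0$.

Let $A$ be the group of all functions $Q\rightarrow \Z/q^{k+1}\Z$, on which $E$ acts by left translations. Let $w\in A$ be the constant function
$1$. Writing $A$ multiplicatively, we set
    $$P=A\rtimes E, \quad P_0=A\rtimes E_0, \quad W=\GEN{w}, \quad z=w^q, \quad C=\GEN{z}.$$
Then $W$ is central in $P$ of order $q^{k+1}$, and $|C|=q^k$.

Let $U_1$ be the $\F_pE$-module induced from a faithful character $\GEN{a^{q^{n-1}}}\rightarrow \F_p^*$. It is a faithful module, and $a^{q^{n-1}}$
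acts on it as a scalar of order $q$. Let $U_2$ be the module defined in the same way for $E_{n-1}$, regarded as an $\F_pE$-module. The set
$N_0=U_1\times U_2\times (U_1\otimes U_2)$ is a group of exponent $p$ with the product
    $$(u_1,u_2,u_3)(v_1,v_2,v_3)=(u_1+v_1,\,u_2+v_2,\,u_3+v_3+u_1\otimes v_2),$$
and $E$ acts componentwise on $N_0$ by automorphisms.

Let $\Omega$ be the set of left cosets of $CE$ in $P$, and let $N=\prod_{\omega\in \Omega}N_{\omega}$ be the group of functions
$\Omega\rightarrow N_0$. If $g\in P$ has image $y$ in $E$ and $\nu\in N$, we define $g\nu$ by $(g\nu)(g\omega)=y\,\nu(\omega)$. With this action we put
    $$G=N\rtimes P \quad \text{and} \quad G_0=N\rtimes P_0.$$
So $G_0$ is normal of index $q$ in $G$, and $G=\GEN{G_0,a}$.

\begin{lemma}\label{Props}
\begin{enumerate}
\item $C_P(N)=C$, and $C$ is central in $G$.
\item $w$ belongs to the commutator subgroup $P_0'$.
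\item No element of $P\setminus P_0$ fixes a linear character of $A$ which is non-trivial on $w$.
\item No element of $G\setminus G_0$ fixes a primitive central idempotent of $\Q N$ other than $\widehat{N}$.
\item Every automorphism of $N$ permutes the subgroups $N_{\omega}Z(N)$, $\omega\in \Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $C$ acts trivially on $\Omega$ and on $N_0$. Conversely, $C_P(N)$ acts trivially on $\Omega$, so it lies in $C\times E$, and $E$ is
faithful on $N_0$.

(2) The commutator subgroup $(A,E_0)$ consists of the functions with sum zero on each coset of $Q_0$. It contains $w$, because $|Q_0|=q^{2k}$ is a
multiple of $q^{k+1}$.

(3) An element $g\in P\setminus P_0$ acts on $A$ as an outer element $y$ of $Q$, and $y$ has order $q^{k+1}$ by Lemma~\ref{Outer}. So there is $v\in A$
with $v(yx)=v(x)+1$ for every $x\in Q$. Then $w=g\inv vgv\inv$, and a character fixed by $g$ is trivial on $w$.

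(4) It is enough to consider $g\in P\setminus P_0$. Write $g=vy$, with $v\in A$ and $y\in E$ outer. Since $y^{q^{k+1}}$ centralizes $A$ and $A$ has
exponent $q^{k+1}$, we have $g^{q^{2k+2}}=y^{q^{2k+2}}$. Call this element $g_1$ and recall that $2k+2=n-2$. It lies in $E$ and centralizes $A$, so it
acts trivially on $\Omega$. By Lemma~\ref{Outer}, $g_1$ acts on $U_2$ as a scalar of order $q$, while $g_1^q$ acts on $U_1$ and on $U_1\otimes U_2$ as a
scalar of order $q$. Hence $g_1$ fixes no non-trivial element of $N$. As the conjugacy classes of $N$ have size prime to $q$, it fixes no non-trivial
class. By Brauer's permutation lemma \cite[Theorem 6.32]{Isa}, it fixes no non-trivial irreducible character of $N$.

Suppose that $g$ fixes the primitive central idempotent of $\Q N$ associated with an irreducible character $\theta$. Then $g$ maps $\theta$ to a Galois
conjugate. The values of $\theta$ lie in the $p$-th cyclotomic field, so $g^{p-1}$ fixes $\theta$. Since
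$g_1\in \GEN{g^{q^k}}=\GEN{g^{p-1}}$, the character $\theta$ is trivial.

(5) Two elements $(u_1,u_2,u_3)$ and $(v_1,v_2,v_3)$ of $N_0$ commute if and only if $u_1\otimes v_2=v_1\otimes u_2$. It follows that
$Z(N_0)=N_0'=U_1\otimes U_2$ and that the centralizer of every non-central element is abelian. Suppose that $N_0=X_1\times X_2$, with $X_1$ non-abelian.
Then $X_2$ is abelian, so $X_2\subseteq Z(N_0)=X_1'$ and $X_2=1$. Thus $N_0$ is directly indecomposable. By the Krull--Remak--Schmidt Theorem
\cite[3.3.8]{Rob}, two decompositions of $N$ into indecomposable factors differ by a permutation and a central automorphism. This gives (5).
\end{proof}

Let $\sigma$ denote the automorphism $x\mapsto axa\inv$ of $G_0$, as well as its linear extensions. Since $z$ is central in $G$, there is an extension of
$G_0$ by a cyclic group of order $q$ given by
    $$H=\GEN{G_0,c}, \qquad cxc\inv=\sigma(x) \quad (x\in G_0), \qquad c^q=za^q.$$
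We identify $H/C$ with $G/C$, mapping $cC$ to $aC$. This identification respects the actions on $N$.

\begin{lemma}\label{NonIso}
The groups $G$ and $H$ are not isomorphic.
\end{lemma}

\begin{proof}
In both groups $N$ is the only Sylow $p$-subgroup and $C$ is the only Sylow $q$-subgroup of the centralizer of $N$. Both permute the subgroups
$N_{\omega}Z(N)$ transitively. Let $G_1$ and $H_1$ be the stabilizers, in $G$ and $H$, of the one indexed by the trivial coset. By
Lemma~\ref{Props}(5), if $G\simeq H$ then there is an isomorphism $G_1\rightarrow H_1$ which maps $C$ onto $C$. As $G_1=N\rtimes (C\times E)$, we
obtain a homomorphism $\lambda:H_1\rightarrow C$ which is bijective on $C$.

The group $H_1$ contains $b$ and $c$, and $bcb\inv c\inv=bab\inv a\inv=a^{\pm q}$. Hence $\lambda(a^q)=1$ and $\lambda(c)^q=\lambda(z)$. This is
impossible, because $\lambda(z)$ generates the non-trivial $q$-group $C$.
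\end{proof}

We need the Strong Approximation Theorem in the following form \cite[Theorem 7.12]{PR}.

\begin{proposition}\label{SA}
Let $B$ be a finite dimensional semisimple rational algebra such that no simple component of $B$ is a totally definite quaternion algebra. Let
${\mathbb A}_f$ be the ring of finite adeles of $\Q$. Then the elements of reduced norm $1$ of $B$ are dense in the group of elements of reduced norm $1$ of
$B\otimes_{\Q}{\mathbb A}_f$.
\end{proposition}

We can now compare the group rings of $G$ and $H$.

\begin{theorem}\label{Iso}
If $q$ divides the degree of every residue field of $R$ of characteristic $p$, then $RG\simeq RH$.
\end{theorem}

\begin{proof}
Let $S$ be a commutative ring. We call a central unit $t$ of $SG_0$ {\it admissible} if $t\,\sigma(t)\cdots \sigma^{q-1}(t)=z$. In that case $ta$ acts on
$SG_0$ as $\sigma$ and $(ta)^q=za^q$. So there is an isomorphism
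    $$\phi_t:SH\rightarrow SG$$
which is the identity on $SG_0$ and maps $c$ to $ta$. We construct one admissible unit away from $p$ and another one at $p$, and then glue the two
isomorphisms. For a prime $\ell$ we write $R_{\ell}=\Z_{\ell}\otimes_{\Z}R$ and $K_{\ell}=\Q_{\ell}\otimes_{\Q}K$.

{\it Step 1. An admissible unit over $\Z[1/p]$.}

By Lemma~\ref{Props}(4), $G/G_0$ permutes freely the $G_0$-orbits of primitive central idempotents of $\Q N$ other than $\widehat{N}$. Choose one
$G_0$-orbit inside each $G$-orbit, and let $f_1$ be the sum of the idempotents chosen. Then $f_1\in \Z[1/p]N$ is central in $\Q G_0$, and
$f_1,\sigma(f_1),\dots,\sigma^{q-1}(f_1)$ are orthogonal idempotents with sum $1-\widehat{N}$. Put
    $$t=w\widehat{N}+zf_1+(1-\widehat{N}-f_1).$$
This is a central unit of $\Z[1/p]G_0$, because $w$ is central in $P$. The product of the $q$ conjugates $\sigma^i(t)$ equals $w^q=z$ on the component
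$\widehat{N}$. On each component $\sigma^j(f_1)$, one of these conjugates equals $z$ and the others equal $1$. So $t$ is admissible.

{\it Step 2. An admissible unit over $R_p$.}

The ring $R_p$ is a product of complete local rings, whose residue fields are the residue fields of $R$ of characteristic $p$. By hypothesis, each of them
has an element of order $q^{k+1}$. By Hensel's Lemma there is $\xi\in R_p$ with $\xi^{q^{k+1}}=1$ which has order $q^{k+1}$ in every residue field. Thus
$R_pC$ and $R_pA$ are products of copies of $R_p$, indexed by the characters with values in $\GEN{\xi}$. For $0\le j<q^k$, let $e_j$ be the idempotent of
$R_pC$ associated with the character $z\mapsto \xi^{qj}$, and put
    $$t'=\sum_{j=0}^{q^k-1}\xi^je_j.$$
Then $t'$ is central in $R_pG$ and $t'^q=z$. So $t'$ is admissible.

{\it Step 3. $\phi_{t'}$ and $\phi_t$ differ by an inner automorphism of $K_pG$.}

Let $e=\widehat{N}\widehat{W}$, a central idempotent of $\Q G$. Using Lemma~\ref{Props}(3) and arguing as in Step 1, we find a $P_0$-invariant idempotent
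$f_2\in R_pA$ whose $q$ conjugates $\sigma^i(f_2)$ are orthogonal with sum $1-\widehat{W}$. Then $f=f_1+\widehat{N}f_2$ is a central idempotent of $K_pG_0$,
and its $q$ conjugates $\sigma^i(f)$ are orthogonal with sum $1-e$.

Let $s=t't\inv$, and define $s_0=1$ and $s_{i+1}=s\,\sigma(s_i)$. Then $s_q=1$, because $t$ and $t'$ are admissible. Also $se=e$, because $te=t'e=e$. The element
    $$x=e+\sum_{i=0}^{q-1}s_i\,\sigma^i(f)$$
is a central unit of $K_pG_0$, and $s\,\sigma(x)=x$. Therefore $x(ta)x\inv=t'a$, and so $x\phi_t(h)x\inv=\phi_{t'}(h)$ for every $h\in H$. We conclude that the order
$\Lambda=\phi_t(RH)$ of $KG$ satisfies
\begin{equation}\label{Local}
\Z_p\otimes_{\Z}\Lambda=x\inv (R_pG)\,x \qquad \text{and} \qquad \Z_{\ell}\otimes_{\Z}\Lambda=R_{\ell}G \quad (\ell\ne p).
\end{equation}

{\it Step 4. $x$ has reduced norm $1$ in $K_pG$.}

Fix a $\Q_p$-algebra homomorphism $K_p\rightarrow \overline{\Q}_p$ and an irreducible representation $\psi$ of $G_0$ over $\overline{\Q}_p$. We claim that
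$\det \psi(t)=\det \psi(t')=1$. The matrix $\psi(t)$ is one of $\psi(w)$, $\psi(z)$ and $1$, and $w,z\in G_0'$ by Lemma~\ref{Props}(2). This proves the claim for $t$.

For some $0\le j<q^k$, the matrices $\psi(t')$ and $\psi(z)$ are the scalars $\xi^j$ and $\xi^{qj}$. We may assume that $j\ne 0$, so that $\xi^{qj}\ne 1$. In each
irreducible constituent of the restriction of $\psi$ to $P_0$, the element $w$ acts as a scalar which is a $q$-th root of $\xi^{qj}$. This scalar has the same order as
$\xi^j$. Since $w\in P_0'$, this order divides the degree of the constituent. So it divides the degree of $\psi$, and $\det \psi(t')=1$.

Applying the claim to the conjugates of $\psi$ by the powers of $\sigma$, we get $\det \psi(s_i)=1$ for every $i$. As $\psi(x)$ is one of the matrices $\psi(s_i)$, we have
$\det \psi(x)=1$. By restriction to $G_0$, the element $x$ has determinant $1$ in every representation of $G$ over $\overline{\Q}_p$.

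{\it Step 5. $\Lambda$ is conjugate to $RG$.}

We first check that Proposition~\ref{SA} applies to $KG(1-e)$. A simple component of this algebra in which $\widehat{N}$ vanishes is not a division algebra, because it contains
the images of the $q$ conjugate orthogonal idempotents $\sigma^i(f_1)$, whose sum is $1$. Any other simple component comes from an irreducible representation of $P$ which is
non-trivial on $w$. The idempotents $\sigma^i(f_2)$ split its restriction to $P_0$ into $q$ non-zero parts, and each part has degree at least $2$ because $w\in P_0'$. So this
component has degree at least $4$.

Now $xe=e$ and $x$ has reduced norm $1$. Hence, among the finite adelic points $(u_{\ell})$ of $KG$ of reduced norm $1$ with $u_{\ell}e=e$ for all $\ell$, the conditions
    $$u_p\in x\inv (R_pG)^* \qquad \text{and} \qquad u_{\ell}\in (R_{\ell}G)^* \quad (\ell\ne p)$$
define a non-empty open set. By Proposition~\ref{SA}, this set contains an element $u\in KG^*$. By (\ref{Local}), the orders $u\inv \Lambda u$ and $RG$ have the same completion at
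every prime, so they are equal. Thus $RH\simeq \Lambda\simeq RG$.
\end{proof}

\section{Groups of units}

Putting together the two previous sections we obtain our main result.

\begin{theorem}\label{Main}
Let $p$ and $q$ be primes with $q\mid p-1$. There are non-isomorphic finite groups $G$ and $H$, of the same order $p^iq^j$, such that the following conditions are equivalent for
every order $R$ in a number field:
\begin{enumerate}
\item $G$ is not determined over $R$.
\item $RG^*\simeq RH^*$.
\item $RG\simeq RH$.
\item $q$ divides the degree of every residue field of $R$ of characteristic $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the groups of Section 2, which are not isomorphic by Lemma~\ref{NonIso}. Theorem~\ref{Iso} shows that (4) implies (3). It is clear that (3) implies (2) and that (2)
implies (1). Suppose that (4) fails, so that $R$ has a residue field $F$ with $p^d$ elements and $q\nmid d$. Since $(p^d-1)/(p-1)\equiv d \bmod q$, the largest power of $q$
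dividing $|F^*|$ is $q^k=|C|$. By Lemma~\ref{Props}(1) and Theorem~\ref{Rigid}, $G$ is determined over $R$.
\end{proof}

To apply the theorem we need suitable primes. Let $M$ be a Galois number field containing $K$ and let $p$ be unramified in $M$. Recall that the residue degrees of $p$ in $K$ are
the lengths of the cycles of a Frobenius element at $p$ on the set of embeddings $K\rightarrow M$.

\begin{lemma}\label{Primes}
Let $M$ be a Galois number field and let $\gamma\in \Gal(M/\Q)$ have order a power of a prime $q$. Then $\gamma$ is a Frobenius element at infinitely many primes
$p\equiv 1 \bmod q$ which are unramified in $M$.
\end{lemma}

\begin{proof}
Let $\zeta_q$ be a primitive $q$-th root of unity, and lift $\gamma$ to a $q$-element of $\Gal(M(\zeta_q)/\Q)$. The lift fixes $\zeta_q$, because $[\Q(\zeta_q):\Q]$ is prime
to $q$. Apply the Chebotarev Density Theorem to it.
\end{proof}

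The following corollary solves Problem 1.

\begin{corollary}\label{Todos}
Let $R\ne \Z$ be an order in a number field. Then infinitely many finite solvable groups are determined over $\Z$ and are not determined over $R$.
\end{corollary}

\begin{proof}
Let $M$ be the Galois closure of $K$. The group $\Gal(M/\Q)$ acts transitively on the embeddings $K\rightarrow M$, and there are at least two of them. By a theorem of Fein, Kantor
and Schacher \cite{FKS}, a transitive permutation group on a finite set with at least two points has an element of prime power order without fixed points. Let $\gamma$ be such an
element and let $q$ be the prime dividing its order. All the cycles of $\gamma$ have length divisible by $q$.

Take $p$ as in Lemma~\ref{Primes}, not dividing the index of $R$ in the ring of integers of $K$. Then condition (4) of Theorem~\ref{Main} holds for $R$ and fails for $\Z$. The
group provided by the theorem has order divisible by $p$, and there are infinitely many choices for $p$.
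\end{proof}

The theorem of Fein, Kantor and Schacher depends on the classification of the finite simple groups. It is not needed when $K$ is Galois over $\Q$, and in that case we can also
solve Problem 2.

\begin{corollary}\label{Galois}
Let $R$ and $S$ be the rings of integers of number fields $K$ and $L$, and assume that $K$ is Galois over $\Q$. Then $\D(S)\subseteq \D(R)$ if and only if $K$ embeds in $L$. In
particular, if $L$ is also Galois, then $\D(R)=\D(S)$ if and only if $K\simeq L$.
\end{corollary}

\begin{proof}
If $K$ embeds in $L$ then $RG\simeq RH$ implies $SG\simeq SH$, and so $\D(S)\subseteq \D(R)$. Otherwise, let $M$ be a Galois number field containing $K$ and $L$. Then $\Gal(M/L)$
acts non-trivially on $K$, so it has an element $\gamma$, of order a power of some prime $q$, which acts non-trivially on $K$. Take $p$ as in Lemma~\ref{Primes}. All the residue
degrees of $p$ in $K$ are equal to the order of the restriction of $\gamma$ to $K$, which is a multiple of $q$. On the other hand $\gamma$ fixes $L$, so $p$ has a prime divisor
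of degree $1$ in $L$. The group $G$ of Theorem~\ref{Main} belongs to $\D(S)$ and not to $\D(R)$.
\end{proof}

For example, take $p=3$ and $q=2$. The group $G$ is determined over the ring of integers of a quadratic field if and only if $3$ is not inert in it. So $G$ is determined over $\Z$,
$\Z[\sqrt{-2}]$ and $\Z[\frac{1+\sqrt{-3}}{2}]$, and it is not determined over $\Z[\sqrt{-1}]$ or $\Z[\frac{1+\sqrt{-7}}{2}]$.

None of this can be detected from the virtual structure studied in \cite{OR}. Indeed, Step 1 of the proof of Theorem~\ref{Iso} shows that $\Z[1/p]G\simeq \Z[1/p]H$, so $RG^*$ and
$RH^*$ have isomorphic subgroups of finite index for every $R$. Moreover, unlike the virtual structure, the answer to the isomorphism problem changes with the order inside a fixed
field. If $R$ satisfies condition (4) of Theorem~\ref{Main}, then the order $\Z+pR$ does not, since $\F_p$ is one of its residue fields. Thus $G$ is determined over $\Z+pR$ and not
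over $R$.

We do not solve Problem 2 for fields which are not Galois. Our groups only detect residue degrees, and we do not know whether $\D(R)$ distinguishes between arithmetically
equivalent fields. We have also made no attempt to keep the groups small: for $p=3$ and $q=2$ their order is $2^{27}\cdot 3^m$, with $m=2^{15}(2^{8}+2^{10}+2^{18})$.

\end{document}
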